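\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ehr}{\operatorname{Ehr}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Denominators of $q$-Ehrhart polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study the sums of $q^{\lambda(x)}$ over the lattice points of the
  dilates of a polytope, for an arbitrary integral linear form
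  $\lambda$. The multiplicities of the poles of their coefficients are
  bounded by the dimensions of certain faces. Conversely, these bounds
  and integrality describe exactly the $\ZZ[q]$-module that the sums
  span. This gives an explicit basis and optimal denominators for
  Chapoton's $q$-Ehrhart polynomials. His genericity hypothesis is
  shown to be necessary in dimension at most $3$, and in no higher
  dimension.
\end{abstract}

\section*{Introduction}

The Ehrhart polynomial of a lattice polytope of dimension $d$ is
integer-valued and has degree $d$. No other linear constraint holds:
the Ehrhart polynomials of the unimodular simplices of dimension at
most $d$ form a basis of the group of integer-valued polynomials of
degree at most $d$.

Chapoton \cite{chapoton} attached to a lattice polytope $Q$ and an
integral linear form $\lambda$ the sums
\[
  W_\lambda(nQ,q)=\sum_{x\in nQ}q^{\lambda(x)},
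\]
taken over lattice points. When $\lambda$ is nonnegative on $Q$ and
constant on no edge, he proved that they are the values at
$[n]_q=(q^n-1)/(q-1)$ of a polynomial $L_{Q,\lambda}\in\QQ(q)[x]$, the
$q$-Ehrhart polynomial. Its degree is $m=\max_Q\lambda$, and the poles
of its coefficients are roots of unity of order at most $m$.

In this article we give this theorem an optimal form, with a
converse. For $k\geq0$, let $r_k$ be the largest dimension of a face of
$Q$ such that $\lambda$ is divisible by $k$ on all lattice vectors
parallel to that face. With no hypothesis on $\lambda$, we show in
Theorem~\ref{poles} that
\[
  W_\lambda(nQ,q)=\sum_j\sum_{i=0}^{r_0}c_{j,i}(q)\,n^i q^{jn},
\]
where $c_{j,i}$ has a pole of order at most $r_k-i$ at the primitive
$k$-th roots of unity, and no other pole in $\CC$.

The main result, Theorem~\ref{converse}, says that there is no further
linear constraint. Whatever bounds $r_k$ are prescribed, every sequence
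in $\ZZ[q]$ of this shape, with $j\geq0$, is a $\ZZ[q]$-linear
combination of the sums of polytopes that obey these bounds. In
Chapoton's setting the resulting module has an explicit basis
(Theorem~\ref{basis}). In particular, the least common denominator of
the $q$-Ehrhart polynomials of degree at most $m$, in dimension at most
$d$, is
\[
  \prod_{k=2}^{m}\Phi_k(q)^{\min(d,\lfloor m/k\rfloor)},
\]
where $\Phi_k$ is the $k$-th cyclotomic polynomial.

For a single polytope the bounds can be strict. We give an exact
formula for the $c_{j,i}$ near each root of unity, and find the
codimensions in which cancellation begins. It follows that Chapoton's
hypotheses are necessary for the existence of $L_{Q,\lambda}$ when
$d\leq3$, but not when $d\geq4$.

\medskip

The closest earlier results are the following. Van der Veen
\cite[\S2]{veen} proved that $W_\lambda(nQ,q)$ is always a polynomial
in $n$ and $q^{\pm n}$ over $\QQ(q)$. Beck and Kunze \cite{bk} derived
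a formula for $L_{Q,\lambda}$ from Brion's theorem, for generic
$\lambda$, and extended it to rational polytopes. They showed that the
order of a root of unity which is a pole must divide the value of
$\lambda$ on a primitive edge vector. This is the case $r_0=r_k=0$ of
our bound. For order polytopes, it is noted in \cite{bbv} that $[m]_q!$
is a common denominator. These works contain neither the bound on
multiplicities by faces nor a converse.

Our upper bound rests on the Euler--Maclaurin formula of Berline and
Vergne \cite{bv}, twisted by a character. Such twists are familiar for
simple polytopes \cite{ksw}. The bound is a relative of McMullen's
theorem on the periods of Ehrhart coefficients \cite{mcmullen}, and the
cancellations are relatives of period collapse \cite{mw,bsw}. Our basis
consists of multiples of the $q$-binomial basis of the quantum
integer-valued polynomials of Harman and Hopkins \cite{hh}. The way we
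treat leading coefficients, one prime at a time, is in the spirit of
Bhargava's work on integer-valued divided differences \cite{bhargava}.

\medskip

Section~\ref{sec:series} fixes the notation and defines the $c_{j,i}$.
Section~\ref{sec:poles} bounds their poles, and
Section~\ref{sec:module} proves the converse. Section~\ref{sec:cancel}
is about cancellation.

\section{$q$-Ehrhart series}
\label{sec:series}

This section introduces the faces that govern the poles, and recalls
the general shape of the weighted sums.

\medskip

A \emph{pair} $(Q,\lambda)$ consists of a lattice polytope $Q$, of
dimension $d$, in a lattice $M$, and of a linear form $\lambda\in M^*$.
The two conditions of \cite{chapoton} are assumed only where this is
stated:
\begin{description}
\item[Positivity] $\lambda\geq0$ on $Q$.
\item[Genericity] $\lambda$ is constant on no edge of $Q$.
\end{description}

For a nonempty face $F$, possibly $Q$ itself, let $\lin F$ be the
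vector space parallel to $F$. Define $g_F\geq0$ by
\[
  \lambda(M\cap\lin F)=g_F\ZZ .
\]
For $k\geq0$, call $F$ \emph{$k$-flat} if $k$ divides $g_F$. Vertices
are $k$-flat, and so are all faces of a $k$-flat face. A $0$-flat face
is called \emph{horizontal}, and the value of $\lambda$ on it is its
\emph{level}. Put
\[
  r_k(Q,\lambda)=\max\{\dim F : F\text{ is $k$-flat}\}.
\]
Thus $r_1=d$, and Genericity means that $r_0=0$.

A \emph{profile} is a sequence $r=(r_k)_{k\geq0}$ of nonnegative
integers such that $r_k\geq r_l$ whenever $k$ divides $l$. In
particular $r_k\geq r_0$ for all $k$. The numbers $r_k(Q,\lambda)$ form
the profile of the pair. Profiles are compared termwise.

Let $\ehr_{Q,\lambda}(t,q)=\sum_{n\geq0}W_\lambda(nQ,q)t^n$. We use two
constructions from \cite{chapoton}. Both take place in $\ZZ\times M$,
with the form $(a,x)\mapsto aj+\lambda(x)$ for some $j\in\ZZ$.
\begin{itemize}
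\item The \emph{shift} by $j$ is $\{1\}\times Q$. It replaces $t$ by
  $q^jt$ in the series and keeps the profile.
\item The \emph{pyramid} with apex at level $j$ is the convex hull of
  $\{0\}\times Q$ and $(1,0)$. It divides the series by $1-q^jt$. It
  raises each $r_k$ by at most $1$, since the base of a $k$-flat pyramid
  is $k$-flat.
\end{itemize}

The next statement is van der Veen's expansion \cite{veen}, with some
care taken about denominators.

\begin{proposition}\label{expansion}
  For every pair there is a unique finite expansion
  \begin{equation}\label{eq:exp}
    W_\lambda(nQ,q)=\sum_{j\in\ZZ}\sum_{i\geq0}c_{j,i}(q)\,n^iq^{jn}
    \qquad(n\geq0),
  \end{equation}
  with $c_{j,i}\in\QQ(q)$. Only levels $j$ of vertices occur, and every
  pole of $c_{j,i}$ in $\CC$ is a root of unity.
\end{proposition}

\begin{proof}
  The sequences $n^iq^{jn}$ are linearly independent, which gives
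  uniqueness. By triangulation without new vertices and
  inclusion--exclusion, we may assume that $Q$ is a simplex, with
  vertices $v_0,\dots,v_d$ at levels $a_0,\dots,a_d$. By
  \cite[Theorem 3.5]{br},
  \[
    \ehr_{Q,\lambda}
    =\sum_\theta\frac{t^{\sum\theta_l}\,q^{\sum\theta_la_l}}
    {\prod_l(1-q^{a_l}t)},
  \]
  where $\theta\in[0,1)^{d+1}$ is subject to
  $\sum\theta_l(1,v_l)\in\ZZ\times M$. The numerator has degree at most
  $d$ in $t$, so partial fractions give \eqref{eq:exp}.

  To find the terms of level $j$, put $t=q^{-j}\tau$. The summand
  indexed by $\theta$ becomes
  \[
    \frac{\tau^{\sum\theta_l}\,q^{\varepsilon}}
    {\prod_{a_l\geq j}(1-q^{a_l-j}\tau)\prod_{a_l<j}(q^{j-a_l}-\tau)},
  \]
  where $\varepsilon=\sum_{a_l>j}\theta_l(a_l-j)
  +\sum_{a_l<j}(1-\theta_l)(j-a_l)$ is a nonnegative integer. Its
  Laurent coefficients at $\tau=1$ are therefore polynomials in $q$
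  divided by products of binomials $1-q^b$ with $b\geq1$.
\end{proof}

Write $y=1+(q-1)x$, so that $y=q^n$ at $x=[n]_q$. We say that
$L_{Q,\lambda}$ \emph{exists} if some polynomial in $\QQ(q)[x]$ takes
the value $W_\lambda(nQ,q)$ at $[n]_q$ for all $n\geq0$. This happens
if and only if $c_{j,i}=0$ whenever $i>0$ or $j<0$, and then
\begin{equation}\label{eq:L}
  L_{Q,\lambda}=\sum_j c_{j,0}\,y^j .
\end{equation}
The order of the pole of $L_{Q,\lambda}$ at a point $\xi$ means the
largest order of a pole of its coefficients. For $\xi\neq1$ it can be
read on the $c_{j,0}$, because the change of variable from $x$ to $y$
is invertible near $q=\xi$.

\begin{example}\label{ex:cube}
  Take the cube $[0,1]^3$ with the sum of the coordinates, and form the
  pyramid with apex at level $4$. The edges of the cube have $g_F=1$,
  and those through the apex have $g_F\in\{1,2,3,4\}$. Hence
  $r_2=r_3=r_4=1$, and $r_k=0$ for $k>4$. This is the order polytope of
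  a poset for which the denominator $\Phi_2\Phi_3\Phi_4$ is computed in
  \cite{chapoton}. Interpolation alone would allow $\Phi_2^2$.
\end{example}

\section{Poles}
\label{sec:poles}

We now compute the $c_{j,i}$ near a root of unity, and deduce bounds
for their poles and for the degree in $n$.

\subsection{A twisted Euler--Maclaurin formula}

Let $V=M\otimes\RR$. For a face $F$ of a rational polyhedron $P$, the
\emph{transverse cone} $\mathrm t(P,F)$ is the image in $V/\lin F$ of
the supporting affine cone of $P$ along $F$. We use the following
theorem of Berline and Vergne \cite[\S\S4--5]{bv}.

\begin{theorem}[Berline--Vergne]\label{thm:bv}
  Fix a lattice $\Lambda\subset V$ and a rational scalar product. To
  every pointed rational affine cone $C$ in a rational quotient of $V$
  one can attach a function $\mu(C)$, holomorphic near $0$ in
  $V^*_\CC$ and unchanged when $C$ is translated by $\Lambda$, such that
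  \[
    \sum_{x\in P\cap\Lambda}e^{\langle z,x\rangle}
    =\sum_{F}\mu(\mathrm t(P,F))(z)\int_Fe^{\langle z,x\rangle}dx
  \]
  for every rational polytope or pointed rational affine cone $P$. The
  sum runs over the faces of $P$, the measure on $F$ is normalised by
  $\Lambda\cap\lin F$, and both sides are meromorphic functions of $z$.
  The formula also holds, with the same $\mu$, in each rational quotient
  of $V$ with the image lattice, for $z$ in the dual of that quotient.
\end{theorem}

Fix a primitive $k$-th root of unity $\xi$, with $k\geq1$. Let
$\chi(x)=\xi^{\lambda(x)}$ and $\Lambda=\ker\chi\subset M$. With $\mu$
taken for this lattice $\Lambda$, put
\[
  \nu(C)=\sum_{c\in M/\Lambda}\chi(c)\,\mu(C-c).
\]
This function is holomorphic near $0$. A change of summation index
gives
\begin{equation}\label{eq:transl}
  \nu(C+u)=\chi(u)\,\nu(C)\qquad(u\in M).
\end{equation}
From now on, measures and volumes are normalised by $M\cap\lin F$.

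\begin{lemma}\label{twist}
  For $P$ as in Theorem~\ref{thm:bv},
  \[
    \sum_{x\in P\cap M}\chi(x)e^{\langle z,x\rangle}
    =\sum_{F\ k\text{-flat}}\nu(\mathrm t(P,F))(z)
    \int_Fe^{\langle z,x\rangle}dx .
  \]
\end{lemma}

\begin{proof}
  Apply Theorem~\ref{thm:bv} to $P-c$, multiply by
  $\chi(c)e^{\langle z,c\rangle}$, and sum over representatives $c$ of
  $M/\Lambda$. This gives the formula with a sum over all faces. If $F$
  is not $k$-flat, some $u\in M\cap\lin F$ has $\chi(u)\neq1$.
  Translation by $u$ fixes $\mathrm t(P,F)$, so
  $\nu(\mathrm t(P,F))=0$ by \eqref{eq:transl}. If $F$ is $k$-flat, then
  $\Lambda\cap\lin F=M\cap\lin F$ and the two normalisations agree.
\end{proof}

For a face $F$ of $Q$, let $C_F$ be $\mathrm t(Q,F)$ translated so that
its apex is $0$, and put
\[
  \nu_F(s)=\nu(C_F)(s\lambda).
\]
The faces of $C_F$ correspond to the faces of $Q$ containing $F$. The
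generating function of the points of $M/(M\cap\lin F)$ in $C_F$ is a
rational function on the torus of characters of this lattice. It is
regular at each character which is nontrivial on every primitive ray
generator. If $F$ is maximal among the $k$-flat faces, $\xi^\lambda$ is
such a character, and we write $\sigma_F(\xi)$ for the value there.
Likewise, if $F$ is maximal among the horizontal faces, evaluation at
$q^\lambda$ gives $\sigma_F(q)\in\QQ(q)$.

Let $F$ be a maximal $k$-flat face. Then $\chi$ descends to
$M/(M\cap\lin F)$, and the apex is the only $k$-flat face of $C_F$. By
Lemma~\ref{twist} in $V/\lin F$, the generating function of $C_F$ at
$\chi e^z$ equals $\nu(C_F)(z)$ for $z$ orthogonal to $\lin F$. Hence
\begin{equation}\label{eq:maxface}
  \nu_F(0)=\sigma_F(\xi),\qquad\text{and}\qquad
  \nu_F(s)=\sigma_F(\xi e^s)\ \text{ if $F$ is also horizontal.}
\end{equation}

\subsection{Orders of the poles}

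For every face $F$ there are constants $p_{F,j,i}$ such that
\begin{equation}\label{eq:int}
  \int_Fe^{w\lambda(x)}dx=w^{-\dim F}\sum_{j,i}p_{F,j,i}\,w^ie^{jw},
\end{equation}
where $j$ runs over the levels of the vertices of $F$ and $i\geq0$.
Indeed, for a simplex with vertex levels $a_l$, the integral is a
constant times $w^{-\dim F}$ times the sum of the residues of
$e^{wz}/\prod_l(z-a_l)$. The general case follows by triangulation. If
$F$ is horizontal of level $j$, the only nonzero constant is
$p_{F,j,\dim F}=\vol F$.

\begin{proposition}\label{local}
  If $\xi$ is a primitive $k$-th root of unity, then near $s=0$
  \begin{equation}\label{eq:local}
    c_{j,i}(\xi e^s)=\sum_{F\ k\text{-flat}}
    p_{F,j,i}\,s^{\,i-\dim F}\,\nu_F(s).
  \end{equation}
\end{proposition}

\begin{proof}
  Let $q=\xi e^s$, with $s$ real, small and nonzero. Let $n\geq1$, and
  choose a vertex $v_F$ of each face $F$. The transverse cone of $nQ$
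  along $nF$ is $nv_F+C_F$. Lemma~\ref{twist}, \eqref{eq:transl} and
  \eqref{eq:int} give
  \[
    W_\lambda(nQ,q)=\sum_{F\ k\text{-flat}}\xi^{n\lambda(v_F)}\nu_F(s)\,
    s^{-\dim F}\sum_{j,i}p_{F,j,i}(ns)^ie^{jns}.
  \]
  All vertex levels $j$ of a $k$-flat face are congruent modulo $k$, so
  $\xi^{n\lambda(v_F)}e^{jns}=q^{jn}$. The numbers $q^j$ are distinct,
  and we can compare coefficients with \eqref{eq:exp}.
\end{proof}

For the level $j$ of a vertex, let $h_j\leq r_0$ be the largest
dimension of a horizontal face of level $j$.

\begin{theorem}\label{poles}
  Let $(Q,\lambda)$ be any pair, with profile $r$. Then $c_{j,i}=0$ for
  $i>h_j$, and
  \begin{equation}\label{eq:lead}
    c_{j,h_j}(q)=\sum_F\vol(F)\,\sigma_F(q),
  \end{equation}
  where $F$ runs over the horizontal faces of level $j$ and dimension
  $h_j$. For $k\geq1$ and $i\leq r_0$, the pole of $c_{j,i}$ at a
  primitive $k$-th root of unity has order at most $r_k-i$. There is no
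  other pole in $\CC$.
\end{theorem}

\begin{proof}
  The assertions on poles follow from Propositions \ref{expansion} and
  \ref{local}, since the $\nu_F$ are holomorphic. Now choose $k$
  dividing none of the nonzero $g_F$. The $k$-flat faces are then the
  horizontal ones, and \eqref{eq:local} becomes
  \begin{equation}\label{eq:horiz}
    c_{j,i}(\xi e^s)=\sum_{\substack{F\text{ horizontal of level }j\\
    \dim F=i}}\vol(F)\,\nu_F(s).
  \end{equation}
  The sum is empty for $i>h_j$. For $i=h_j$, use \eqref{eq:maxface}.
\end{proof}

For generic $\lambda$, formula \eqref{eq:lead} is the formula of Beck
and Kunze \cite{bk}.

\begin{corollary}\label{criterion}
  If $j$ is the minimum or the maximum of $\lambda$ on $Q$, then
  $c_{j,h_j}\neq0$. The polynomial $L_{Q,\lambda}$ exists if and only if
  Positivity holds and the sums \eqref{eq:horiz} vanish for all $j$ and
  all $i\geq1$. Its degree is then $\max_Q\lambda$.
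\end{corollary}

\begin{proof}
  At an extreme level, \eqref{eq:lead} has a single term, and $\sigma_F$
  is a power series in $q$ or $1/q$ with constant term $1$. The rest
  follows from \eqref{eq:L}.
\end{proof}

\begin{remark}
  The bounds extend to a rational polytope $Q$. Suppose that $\delta Q$
  is a lattice polytope and that $0\leq b<\delta$. Using the generators
  $\delta(1,v_l)$ in the proof of Proposition~\ref{expansion}, one
  expands $W_\lambda((\delta n+b)Q,q)$ as in \eqref{eq:exp}. The $j$ are
  now the vertex levels of $\delta Q$, and a pole at $0$ is possible. In
  the proof of Proposition~\ref{local}, the transverse cone becomes
  $n\delta v_F+(bv_F+C_F)$, and $ns$ becomes $(\delta n+b)s$. The
  contribution of a $k$-flat face to $c_{j,i}(\xi e^s)$ is still
  $s^{i-\dim F}$ times a holomorphic function. So the degree in $n$ is
  at most $r_0$, and the poles at primitive $k$-th roots of unity have
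  order at most $r_k-i$.
\end{remark}

\section{The module of weighted sums}
\label{sec:module}

This section proves the converse of Theorem~\ref{poles}, for every
profile.

\medskip

For a profile $r$, let $\mathcal S(r)$ be the $\ZZ[q]$-module of
sequences $f\colon\ZZ_{\geq0}\to\ZZ[q]$ that have a finite expansion
\[
  f(n)=\sum_{j\geq0}\sum_{i=0}^{r_0}c_{j,i}(q)\,n^iq^{jn},
  \qquad c_{j,i}\in\QQ(q),
\]
in which $c_{j,i}$ has poles of order at most $r_k-i$ at the primitive
$k$-th roots of unity, for each $k\geq1$, and no other pole in $\CC$.

\begin{theorem}\label{converse}
  For every profile $r$, the module $\mathcal S(r)$ is equal to the
  $\ZZ[q]$-span of the sequences $W_\lambda(nQ,q)$, where $(Q,\lambda)$
  runs over the positive pairs of profile at most $r$.

  If $r_0=0$, the elements of $\mathcal S(r)$ involving only levels
  $j\leq m$ are spanned by those pairs for which $\lambda\leq m$ on $Q$.
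\end{theorem}

One inclusion is Theorem~\ref{poles}. For the other, we remove the
coefficients of $f$ one at a time. This requires vertex cones which
produce the largest denominator allowed, namely
\[
  D_{m,r}=\prod_{k=1}^m\Phi_k^{\min(r_k,\lfloor m/k\rfloor)} .
\]
Simplices do not suffice, because congruences between the levels of
their vertices create unwanted flat faces. We work instead at one
maximal ideal of $\ZZ[q]$ at a time. Products and pyramids give control
of the flat faces for the powers of one prime. A refinement of the
lattice then removes the flat faces due to other primes.

\subsection{Polytopes attached to a prime}

\begin{lemma}\label{forest}
  Let $p$ be a prime and $m\geq0$. Let $e_0\geq e_1\geq\dots\geq0$ be
  integers with $e_ap^a\leq m$ for all $a$. There is a generic pair
  $(P,\lambda)$ such that:
  \begin{enumerate}
  \item[(i)] $0$ is a vertex of $P$, and $0\leq\lambda\leq m$ on $P$;
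  \item[(ii)] the tangent cone at $0$ is generated by a basis of the
    lattice, the values of $\lambda$ on this basis are powers of $p$,
    and exactly $e_a$ of them are divisible by $p^a$, for every $a$;
  \item[(iii)] $r_{p^a}(P,\lambda)\leq e_a$ for every $a$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use induction on $e_0$. If $e_0=0$, take a point. Otherwise let $b$
  be the largest index with $e_b>0$, so that $p^b\leq m$. For $a\leq b$
  put
  \[
    e''_a=\max_{a\leq c\leq b}\,(e_c-p^{b-c}),\qquad
    e'_a=e_a-1-e''_a,
  \]
  and put $e'_a=e''_a=0$ for $a>b$.

  The sequence $e''$ is nonincreasing, and $e''_b=e_b-1\geq0$. If $c$
  attains the maximum defining $e''_a$, then
  \[
    e''_ap^a\leq e''_ap^c=e_cp^c-p^b\leq m-p^b .
  \]
  Next, $e'_b=0$, and for $a<b$ one has
  \[
    1+e'_a=\min\bigl(p^{b-a},\ 1+e'_{a+1}+e_a-e_{a+1}\bigr).
  \]
  Thus $1+e'_a\leq p^{b-a}$ for all $a\leq b$, and it follows that
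  $e'_a\geq e'_{a+1}$. Also $e'_ap^a\leq p^b-1$.

  Since $e'_0+e''_0=e_0-1$, induction gives a polytope $P'$ for the data
  $(e',p^b-1)$ and a polytope $P''$ for the data $(e'',m-p^b)$. Let $R$
  be the pyramid over $P'$ with apex at level $p^b$. It is generic,
  because the apex is higher than all of $P'$. Let $P=R\times P''$, with
  the sum of the two linear forms. This pair is generic and satisfies
  (i). The basis in (ii) consists of the bases for $P'$ and $P''$,
  together with the apex.

  A face of a product is $k$-flat if and only if both factors are. For
  $a\leq b$, this gives $r_{p^a}\leq(e'_a+1)+e''_a=e_a$. For $a>b$, no
  edge of $R$ is $p^a$-flat, since the levels of its ends differ by an
  integer in $[1,p^b]$. As $e''_a=0$, we get $r_{p^a}=0$.
\end{proof}

These polytopes are chain polytopes of forests, in the sense of
\cite{stanley}. For $p=2$, $m=4$ and $e=(4,1,1,0,\dots)$, the
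construction gives Example~\ref{ex:cube}.

\medskip

Let $r$ be a profile with $r_0=0$. Let $\mathcal C(m,r)$ be the class
of pairs $(P,\lambda)$ of profile at most $r$ such that $0$ is a vertex
of $P$ and $0\leq\lambda\leq m$ on $P$. For such a pair, write
$\rho_P(q)=\sigma_{\{0\}}(q)$ for the weighted sum over the tangent
cone at $0$. By Genericity, $0$ is the only vertex of level $0$. So
\eqref{eq:lead} shows that $\rho_P(q)$ is the coefficient $c_{0,0}$ of
$(P,\lambda)$, and that $\rho_P(1/q)$ is the coefficient $c_{m,0}$ of
the shift of $(P,-\lambda)$ by $m$.

\begin{proposition}\label{ideal}
  The fraction $1/D_{m,r}$ is a $\ZZ[q]$-linear combination of the
  $\rho_P(q)$, for $(P,\lambda)$ in $\mathcal C(m,r)$. It is also a
  $\ZZ[q]$-linear combination of the $\rho_P(1/q)$.
\end{proposition}

\begin{proof}
  Write $D=D_{m,r}$ and fix a sign $\pm$. The polynomials $A\in\ZZ[q]$
  such that $A/D$ lies in the span of the $\rho_P(q^{\pm1})$ form an
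  ideal. We must show that it is contained in no maximal ideal $\mm$.
  It is enough to find, for each $\mm$, a pair in $\mathcal C(m,r)$ such
  that $D\rho_P(q^{\pm1})$ is a unit of the local ring $\ZZ[q]_\mm$.

  If $q\in\mm$, then $D$ is a unit, and we take for $P$ a point.

  Suppose that $q\notin\mm$. The field $\ZZ[q]/\mm$ is finite. Let $p$
  be its characteristic and let $\kappa$ be the multiplicative order of
  $q$ in it, which is prime to $p$. Then $\Phi_k\in\mm$ if and only if
  $k=\kappa p^a$ for some $a\geq0$. Put
  \[
    e_a=\min\bigl(r_{\kappa p^a},\lfloor m/(\kappa p^a)\rfloor\bigr).
  \]
  Up to a unit, $D$ is $\prod_a\Phi_{\kappa p^a}^{e_a}$. The sequence
  $e$ is nonincreasing because $r$ is a profile, and
  $e_ap^a\leq\lfloor m/\kappa\rfloor$. Let $(P,\lambda_0)$, in a lattice
  $M_0$, be given by Lemma~\ref{forest} for $e$ and
  $\lfloor m/\kappa\rfloor$.

  Choose an integer $K\geq1$ which is prime to $p$ and divisible by the
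  prime-to-$p$ part of every nonzero $g_F$ of this pair. Consider $P$ in
  the finer lattice
  \[
    M=\{x\in K^{-1}M_0:\lambda_0(x)\in\ZZ\},
  \]
  with the form $\lambda=\kappa\lambda_0$. The index $[M:M_0]$ divides a
  power of $K$, so it is prime to $p$.

  Let $F$ be a face of positive dimension, and let $p^a$ be the largest
  power of $p$ dividing the original $g_F$. Then $\dim F\leq e_a$ by
  (iii). Moreover
  \[
    \lambda(M\cap\lin F)=\kappa\,(K^{-1}g_F\ZZ\cap\ZZ)=\kappa p^a\ZZ .
  \]
  So if $F$ is $k$-flat for the new pair, then $k$ divides $\kappa p^a$
  and $\dim F\leq r_{\kappa p^a}\leq r_k$. Hence
  $(P,\lambda)\in\mathcal C(m,r)$.

  Let $u_1,\dots,u_{e_0}$ be the basis in (ii), and let $\Pi$ be the
  half-open parallelepiped that it spans. Then
  \[
    \rho_P(q^{\pm1})=\frac{\sum_{x\in\Pi\cap M}q^{\pm\kappa\lambda_0(x)}}
    {\prod_l\bigl(1-q^{\pm\kappa\lambda_0(u_l)}\bigr)}.
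  \]
  Since $q^\kappa\equiv1$ modulo $\mm$, the numerator is congruent to
  $[M:M_0]$, and is a unit. Up to a unit, $1-q^{\pm\kappa p^c}$ is
  $\prod_{a\leq c}\Phi_{\kappa p^a}$. By (ii), the denominator is
  therefore $\prod_a\Phi_{\kappa p^a}^{e_a}$ up to a unit, as required.
\end{proof}

\subsection{Proof of the converse}

\begin{lemma}\label{integral}
  Let $f\in\mathcal S(r)$ have degree at most $i$ in $n$, and let
  $J\subset\ZZ_{\geq0}$ be a finite set containing its levels. For every
  $j\in J$,
  \[
    i!\,c_{j,i}\;q^{ji}\prod_{l\in J\setminus\{j\}}(q^j-q^l)^{i+1}
    \in\ZZ[q].
  \]
  In particular, if $i=0$ and all levels are at most $m$, then
  $D_{m,r}\,c_{m,0}\in\ZZ[q]$.
\end{lemma}

\begin{proof}
  Let $(Tf)(n)=f(n+1)$. The displayed expression is the value at $n=0$
  of $(T-q^j)^i\prod_{l\neq j}(T-q^l)^{i+1}f$.

  For the last assertion take $J=\{0,\dots,m\}$. The multiplicity of
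  $\Phi_k$ in $\prod_{l<m}(q^m-q^l)$ is $\lfloor m/k\rfloor$. Together
  with the definition of $\mathcal S(r)$, this shows that
  $D_{m,r}c_{m,0}\in\QQ[q]$. Its product with a monic polynomial of
  $\ZZ[q]$ lies in $\ZZ[q]$, so it lies in $\ZZ[q]$ itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
  Let $f\in\mathcal S(r)$ be nonzero, of degree $i$ in $n$.

  Suppose first that $i\geq1$, and choose $j$ with $c_{j,i}\neq0$.
  Define a profile $r'$ by $r'_0=0$ and $r'_k=r_k-i$ for $k\geq1$. For
  $m$ large enough, $D_{m,r'}c_{j,i}$ has no pole. As in
  Lemma~\ref{integral}, it follows that
  $i!\,D_{m,r'}c_{j,i}\in\ZZ[q]$. By Proposition~\ref{ideal},
  \[
    i!\,c_{j,i}=\sum_P A_P\,\rho_P(q),
  \]
  a finite sum over pairs in $\mathcal C(m,r')$, with $A_P\in\ZZ[q]$.

  Shift each $P$ by $j$, and then take $i$ successive pyramids with
  apex at level $j$. The resulting pair is positive, has profile at most
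  $r$, and has the series
  \[
    \ehr_{P,\lambda}(q^jt,q)\big/(1-q^jt)^i .
  \]
  Its coefficient of $n^iq^{jn}$ is $\rho_P(q)/i!$. It has degree $i$ in
  $n$ at level $j$, and degree at most $0$ at the other levels, where
  the poles in $t$ are simple. Subtract from $f$ the combination of
  these sequences with coefficients $A_P$. We stay in $\mathcal S(r)$,
  the degree does not increase, and there is one level fewer of degree
  $i$. By repeating this step we reach $i=0$.

  Now suppose that $f=\sum_{j\leq m}c_{j,0}q^{jn}$. Let $r'$ be $r$ with
  $r_0$ replaced by $0$, so that $D_{m,r'}=D_{m,r}$. By
  Lemma~\ref{integral} and Proposition~\ref{ideal}, $c_{m,0}$ is a
  $\ZZ[q]$-linear combination of the $\rho_P(1/q)$, for $(P,\lambda)$ in
  $\mathcal C(m,r')$. The shifts by $m$ of the pairs $(P,-\lambda)$ are
  generic, with levels in $[0,m]$. Subtracting the same combination of
  their sequences removes the level $m$. Induction on $m$ completes the
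  proof of both assertions.
\end{proof}

\subsection{A basis for $q$-Ehrhart polynomials}

Let $r$ be a profile with $r_0=0$. For $N\geq0$ put
\[
  B_N=\frac{\prod_{l=0}^{N-1}(y-q^l)}{D_{N,r}}
  =\frac{(q-1)^{\max(N-r_1,0)}\prod_{l=0}^{N-1}(x-[l]_q)}
  {\prod_{k=2}^N\Phi_k^{\min(r_k,\lfloor N/k\rfloor)}} .
\]

\begin{theorem}\label{basis}
  The $q$-Ehrhart polynomials of degree at most $m$ of the positive
  pairs of profile at most $r$ span the free $\ZZ[q]$-module with basis
  $B_0,\dots,B_m$. Their least common denominator is
  \[
    \prod_{k=2}^m\Phi_k^{\min(r_k,\lfloor m/k\rfloor)},
  \]
  and multiplication by it sends each of them into $\ZZ[q][x]$.
\end{theorem}

\begin{proof}
  At $y=q^n$, the numerator $\prod_{l<N}(y-q^l)$ vanishes if $n<N$. If
  $n\geq N$, it is $\prod_{l=1}^N(q^l-1)$ times a power of $q$ times a
  Gaussian binomial coefficient. As $D_{N,r}$ divides
  $\prod_{l=1}^N(q^l-1)$, the sequence $B_N([n]_q)$ lies in
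  $\mathcal S(r)$. Its leading coefficient in $y$ is $1/D_{N,r}$. By the
  last assertion of Lemma~\ref{integral} and induction on the degree,
  $B_0,\dots,B_m$ form a basis of the part of $\mathcal S(r)$ with
  levels at most $m$. Now apply Theorem~\ref{converse}. The statement on
  denominators can be read on the second expression for $B_N$.
\end{proof}

Taking $r_k=d$ for all $k\geq1$ gives the module spanned by all of
Chapoton's polynomials in dimension at most $d$, and the denominator
stated in the introduction.

\begin{example}
  For $d=2$ the basis begins with
  \[
    1,\qquad x,\qquad\frac{x(x-1)}{\Phi_2},\qquad
    \frac{(q-1)\,x(x-1)(x-1-q)}{\Phi_2\Phi_3}.
  \]
  The unimodular triangle with levels $0,1,2$ has
  $L_{Q,\lambda}=B_0+(q+q^2)B_1+q^3B_2$. For any $d$, setting $q=1$
  sends $B_N$ to $0$ if $N>d$, and to $\binom xN$ if $N\leq d$. This
  recovers the classical description recalled in the introduction.
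\end{example}

\section{Cancellation}
\label{sec:cancel}

Here we ask when a single pair attains the bounds of
Theorem~\ref{poles}. For horizontal faces, cancellation begins in
codimension $3$. For $k$-flat faces with $k\geq2$, it begins in
codimension $2$.

\medskip

Both counterexamples come from one construction. Let $C$ be the cone
over a lattice polytope $S$ lying in the hyperplane $u_0=1$, and let $P$
be the convex hull of $0$ and $S$. For $b\geq1$, put
\begin{equation}\label{eq:constr}
  Q=\{(x,u)\in[0,1]^b\times C:\ u_0\leq1+|x|\},
  \qquad |x|=x_1+\dots+x_b .
\end{equation}
The map $(x,u)\mapsto(x,(1+|x|)u)$ identifies the faces of
$[0,1]^b\times P$ with those of $Q$. So $Q$ is a lattice polytope. Let
$\epsilon_1,\dots,\epsilon_b$ be the unit vectors of $\ZZ^b$. The edges
of $Q$ have the directions $(\epsilon_a,u)$, for $u$ a vertex of $P$,
and $(0,u-u')$, for $[u,u']$ an edge of $P$. The edges of direction
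$(\epsilon_a,0)$ are those of the face $[0,1]^b\times\{0\}$. At a vertex
of this face, the tangent cone is the product of an orthant and $C$.

\subsection{The Genericity condition}

\begin{theorem}\label{generic}
  If $L_{Q,\lambda}$ exists, then $Q$ has no horizontal face of positive
  dimension and codimension at most $2$. In particular, for $d\leq3$,
  the polynomial $L_{Q,\lambda}$ exists if and only if Positivity and
  Genericity hold.

  For every $d\geq4$, there is a pair of dimension $d$ with a horizontal
  face of dimension $d-3$ for which $L_{Q,\lambda}$ exists.
\end{theorem}

\begin{proof}
  For the first part, it is enough to show that $c_{j,h_j}\neq0$ when
  $h_j\geq d-2$. At an extreme level this is Corollary~\ref{criterion}.
  At any other level, $h_j=d-2$. For each face $F$ in \eqref{eq:lead},
  the form $\lambda$ is then positive on one ray of the plane cone $C_F$
  and negative on the other. Thus
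  \[
    \sigma_F(q)=\frac{H(q)}{(1-q^{\alpha})(1-q^{-\beta})},
  \]
  where $\alpha,\beta>0$ and $H$ is a nonzero Laurent polynomial with
  nonnegative coefficients. All terms of \eqref{eq:lead} are therefore
  negative for $0<q<1$.

  For the second part, use \eqref{eq:constr} with $b=d-3$ and
  $S=\{1\}\times[0,1]^2$. Take $\lambda(x,u)=-2u_0+u_1+3u_2$. Its values
  at the vertices of $S$ are $-2,-1,1,2$. So the only horizontal edges
  of $Q$ are those of the horizontal face $[0,1]^b\times\{0\}$. The
  generating function of $C$ is
  \[
    (1-z^{(2,1,1)})\Big/\prod_{u\text{ vertex of }S}(1-z^u).
  \]
  It is regular at $z=q^\lambda$ and vanishes there, because
  $-2\cdot2+1+3=0$.

  By Brion's theorem \cite{brion}, the generating function of $nQ$ is
  the sum of those of its supporting cones at the vertices. By the same
  theorem for the cube, the vertices $(x,0)$ together contribute the
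  generating function of $[0,n]^b$ times that of $C$. At $z=q^\lambda$
  this is $(n+1)^b\cdot0$. Every other vertex $v$ lies on no horizontal
  edge and contributes $\sigma_v(q)q^{n\lambda(v)}$. Hence $c_{j,i}=0$
  for $i\geq1$. After a shift which ensures Positivity, $L_{Q,\lambda}$
  exists.
\end{proof}

\begin{example}
  There is a smaller example in dimension $4$. Start from the unit
  square with the form $(1,3)$, and take two successive pyramids with
  apex at level $2$. The two apexes span a horizontal edge. Yet the
  series
  \[
    \frac{1-q^4t^2}{(1-t)(1-qt)(1-q^3t)(1-q^4t)(1-q^2t)^2}
    =\frac{1+q^2t}{\prod_{j=0}^4(1-q^jt)}
  \]
  has only simple poles in $t$.
\end{example}

\subsection{Exact orders of poles}

\begin{theorem}\label{exact}
  Suppose that $L_{Q,\lambda}$ exists. If $k\geq2$ and $r_k\geq d-1$,
  then its pole at a primitive $k$-th root of unity has order exactly
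  $r_k$. In particular, for $d\leq2$, the denominator of $L_{Q,\lambda}$
  is exactly $\prod_{k\geq2}\Phi_k^{r_k}$.

  For every $d\geq3$, there is a positive generic pair of dimension $d$
  with $r_4=d-2$ whose poles at the primitive fourth roots of unity have
  order at most $d-3$.
\end{theorem}

\begin{proof}
  Let $\xi$ be a primitive $k$-th root of unity. In the sums below, $F$
  runs over the $k$-flat faces of dimension $r_k$. By \eqref{eq:local}
  and \eqref{eq:maxface}, the coefficient of $s^{i-r_k}$ in
  $c_{j,i}(\xi e^s)$ is $\sum_Fp_{F,j,i}\,\sigma_F(\xi)$. These numbers
  vanish for $i\geq1$, since $L_{Q,\lambda}$ exists. If they also
  vanished for $i=0$ and all $j$, then \eqref{eq:int} would give
  $\sum_F\sigma_F(\xi)\int_Fe^{w\lambda}=0$ for all $w$, and hence
  \[
    \sum_F\sigma_F(\xi)\vol F=0 .
  \]
  If $r_k=d$, this sum is $\vol Q$. If $r_k=d-1$, each $\sigma_F(\xi)$
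  has the form $1/(1-\zeta)$ for a root of unity $\zeta\neq1$, and so
  has real part $1/2$. In both cases the sum is nonzero, which proves
  the first part. The positivity used here is like that in the theorem
  of Beck, Sam and Woods on the second Ehrhart coefficient \cite{bsw}.

  For the second part, use \eqref{eq:constr} with $b=d-2$ and
  $S=\{1\}\times[-1,1]$. Take $\lambda(x,u)=4|x|+2u_0+u_1$, which is
  nonnegative on $Q$. The edges of $[0,1]^b\times\{0\}$ have $g_F=4$, and
  all other edges have $g_F\in\{1,3,5,7\}$. So the pair is generic and
  $r_4=b$. At a vertex $v=(x,0)$,
  \[
    \sigma_v(q)=\frac{1+q^2}{(1-q)(1-q^3)}\cdot
    \frac1{(1-q^4)^{b-|x|}(1-q^{-4})^{|x|}},
  \]
  which has a pole of order $b-1$ at the roots of $1+q^2$. At every
  other vertex, $\sigma_v$ is regular there. Now apply \eqref{eq:lead}.
\end{proof}

\begin{remark}
  In any dimension, the denominator is exactly
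  $\prod_{k\geq2}\Phi_k^{r_k}$ for a positive pair whose vertex cones
  are unimodular and whose vertices have distinct levels. Indeed, each
  nonzero $c_{j,0}$ is then $1/\prod_u(1-q^{\lambda(u)})$, over the
  primitive edge vectors $u$ at one vertex. Those $u$ for which $k$
  divides $\lambda(u)$ span the largest $k$-flat face at that vertex.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bbv}
E. Bajo, M. Beck and A.~R. Vindas-Mel\'endez.
$q$-chromatic polynomials. arXiv:2403.19573.

\bibitem{bk}
M. Beck and T. Kunze.
A closer look at Chapoton's $q$-Ehrhart polynomials. arXiv:2505.22900.

\bibitem{br}
M. Beck and S. Robins.
\emph{Computing the continuous discretely}. Springer, 2007.

\bibitem{bsw}
M. Beck, S.~V. Sam and K.~M. Woods.
Maximal periods of (Ehrhart) quasi-polynomials.
\emph{J. Combin. Theory Ser. A} 115 (2008), 517--525.

\bibitem{bv}
N. Berline and M. Vergne.
Local Euler--Maclaurin formula for polytopes.
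\emph{Mosc. Math. J.} 7 (2007), 355--386. arXiv:math/0507256.

\bibitem{bhargava}
M. Bhargava.
On $P$-orderings, rings of integer-valued polynomials, and ultrametric
analysis. \emph{J. Amer. Math. Soc.} 22 (2009), 963--993.

\bibitem{brion}
M. Brion.
Points entiers dans les poly\`edres convexes.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 21 (1988), 653--663.

\bibitem{chapoton}
F. Chapoton.
$q$-analogues of Ehrhart polynomials.
\emph{Proc. Edinb. Math. Soc. (2)} 59 (2016), 339--358. arXiv:1301.1844.

\bibitem{hh}
N. Harman and S. Hopkins.
Quantum integer-valued polynomials.
\emph{J. Algebraic Combin.} 45 (2017), 601--628.

\bibitem{ksw}
Y. Karshon, S. Sternberg and J. Weitsman.
Exact Euler--Maclaurin formulas for simple lattice polytopes.
arXiv:math/0507572.

\bibitem{mw}
T.~B. McAllister and K.~M. Woods.
The minimum period of the Ehrhart quasi-polynomial of a rational
polytope. \emph{J. Combin. Theory Ser. A} 109 (2005), 345--352.

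\bibitem{mcmullen}
P. McMullen.
Lattice invariant valuations on rational polytopes.
\emph{Arch. Math.} 31 (1978), 509--516.

\bibitem{stanley}
R.~P. Stanley.
Two poset polytopes. \emph{Discrete Comput. Geom.} 1 (1986), 9--23.

\bibitem{veen}
R. van der Veen.
The degree of the colored HOMFLY polynomial. arXiv:1501.00123.

\end{thebibliography}

\end{document}
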